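\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem*{theono}{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\z}{\mathfrak{z}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\tg}{tg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\id}{id}

\title[The Massey product criterion for mildness]
{A short proof of the Massey product criterion for mild pro-$p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mild pro-$p$-groups, Massey products, Magnus expansion,
cohomological dimension}

\begin{document}

\begin{abstract}
J.~G\"artner showed that a finitely presented pro-$p$-group $G$ is mild, and of
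cohomological dimension $2$, if its first non-trivial Massey product satisfies a
vanishing condition and a surjectivity condition relative to a splitting
$H^1(G,\F_p)=U\oplus V$. We derive both conclusions from one unipotent linear
substitution in the Magnus algebra. The proof needs no multiplicative monomial
order, and it uses neither Anick's criterion nor the theorem that mild groups
have cohomological dimension $2$. It also covers I.~Efrat's extension of the
criterion to several summands.
\end{abstract}

\maketitle

\section{Statement of results}

\emph{Mild pro-$p$-groups} entered number theory through the work of J.~Labute
\cite{La}, who used them to find Galois groups of tamely ramified
$p$-extensions of $\mathbb{Q}$ having cohomological dimension $2$. Mildness is a
condition on a presentation, but it can often be read off from the cohomology
groups $H^i(G)=H^i(G,\F_p)$. The first instance is the \emph{cup-product
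criterion}, which A.~Schmidt \cite{S1,S2} obtained from Labute's results for odd
$p$. The case $p=2$ is due to Labute and Min\'a\v{c} \cite{LM} and to Forr\'e
\cite{Fo}.

J.~G\"artner extended this criterion to groups whose cup-product may vanish. The
\emph{Zassenhaus invariant} $\z(G)$ is the least $n\ge2$ for which the $n$-fold
Massey product $H^1(G)^n\to H^2(G)$ is not identically zero, or $\infty$ if there
is no such $n$. Our purpose is to give a short proof of his main result
\cite[Th.~4.9]{Ga}. For $n=2$ it is the cup-product criterion.

\begin{theono}[Th.~\ref{main}]
Let $p$ be any prime, and let $G$ be a finitely presented pro-$p$-group whose
Zassenhaus invariant $n$ is finite. Suppose that a splitting $H^1(G)=U\oplus V$
and an integer $1\le e\le n-1$ have the following properties:
\begin{itemize}
\item[\rm(a)] An $n$-fold Massey product vanishes whenever more than $n-e$ of
its entries lie in $V$.
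\item[\rm(b)] The $n$-fold Massey products with the first $e$ entries in $U$ and
the last $n-e$ entries in $V$ span $H^2(G)$.
\end{itemize}
Then $G$ is mild for the Zassenhaus filtration, and $\cd G=2$.
\end{theono}

The proof in \cite{Ga} starts from the formula of Vogel and Morishita, which
identifies Massey products with Magnus coefficients of relators. It then takes
three steps.
\begin{itemize}
\item[(1)] A special total order on monomials is constructed and shown to be
multiplicative, and the relations are put into row echelon form for this order.
\item[(2)] Mildness is deduced from Anick's criterion
\cite[Th.~3.1, Th.~3.2]{An}, in Forr\'e's version for arbitrary multiplicative
orders \cite[Th.~2.6]{Fo}.
\item[(3)] The equality $\cd G=2$ is deduced from the structure theorem for mild
groups \cite[Th.~2.11]{Ga}, cf.\ also \cite{La,Fo}. Its proof is an inductive
comparison of a graded and a filtered relation module.
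\end{itemize}
The most recent treatment known to us is due to I.~Efrat \cite{Ef}. He develops
step (1) systematically in terms of ordered monoids and obtains mildness for
splittings with any number of summands.

We keep the starting point and replace all three steps by the following
argument. Choose \emph{any} basis of $H^2(G)$ among the products in (b) formed
from fixed bases of $U$ and $V$. It is indexed by a set $S$ of words, and it has
a dual system of relators $r_s$, $s\in S$. In each word, replace the first
occurrence of an element $s\in S$ by $r_s-1$. This linear substitution is
unipotent, hence bijective (Lemma~\ref{expansion}). A one-line computation shows
that it carries the ideal generated by the words $s$ onto the ideal generated by
the $r_s-1$ (Proposition~\ref{ideal}). This exhibits a free resolution of length
$2$, so that $\cd G=2$. The same proposition, applied to the initial forms of the
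$r_s$, reduces mildness to counting words.

Several ingredients have a history. The words that we call blocks, and the fact
that they cannot overlap, are taken from \cite{Ga}. Our weight is the quantity
$k^U$ used in one of the four comparisons that define the order of
\cite[Def.~3.6]{Ga}. The normal form in Proposition~\ref{ideal}(i) is of the kind
provided by the diamond lemma \cite{Be} when there are no ambiguities, cf.\
\cite{GH} for power series. Generating an ideal on one side by the products of
reduced words with relations is familiar from Gr\"obner bases \cite{Gr}, and is
akin to Anick's description of strong freeness by a free product
\cite[Th.~2.6]{An}. None of these results is assumed below. We use only the
textbook facts listed in section~2 and the properties of Massey products that are
needed to state the theorem. The formula of Vogel and Morishita is proved as
well.

Section~2 fixes the notation. Section~3 contains the substitution argument, and
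section~4 the proof of the theorem. In section~5, which is not needed for that
proof, we apply the same argument to Efrat's extension and to the cohomological
dimension of an arbitrary mild group.

\section{Mild pro-$p$-groups and the Magnus algebra}

Let $X=\{X_1,\dots,X_d\}$. Monomials in these non-commuting letters, including
$1$, are called \emph{words}, and $|w|$ is the length of a word $w$. We write
\[
A=\F_p\langle X\rangle,\qquad \Omega=\F_p\langle\!\langle X\rangle\!\rangle,
\qquad I=\bigoplus_{i=1}^d\Omega X_i
\]
for the polynomial algebra, the power series algebra and the ideal of series
without constant term. Thus $\Omega=\varprojlim\Omega/I^k$ is compact.

Let $G=F/R$ be a finitely presented pro-$p$-group, where $F$ is free on
$x_1,\dots,x_d$ and the presentation is minimal, i.e.\ $R\subseteq F^p[F,F]$. Let
$\chi_1,\dots,\chi_d$ be the basis of $H^1(G)$ dual to the $x_i$. We need three
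standard facts.

\begin{itemize}
\item[(F1)] The assignment $x_i\mapsto1+X_i$ identifies $\F_p[\![F]\!]$ with
$\Omega$. If $r_1,\dots,r_m$ generate $R$ as a closed normal subgroup, then
$\F_p[\![G]\!]=\Omega/J$, where $J$ is the closed two-sided ideal generated by the
$r_i-1$ \cite[Th.~7.16, Th.~7.17]{Ko}.
\item[(F2)] The transgression $\tg\colon H^1(R)^G\to H^2(G)$ is bijective. If a
$1$-cochain $c$ on $F$ restricts to $\varphi\in H^1(R)^G$ and $\partial c$ is
inflated from a cocycle $z$ on $G$, then $\tg\varphi=[z]$
\cite[1.6.6, 1.6.7]{NSW}.
\item[(F3)] Consequently $\tr_r(\alpha)=(\tg^{-1}\alpha)(r)$ is a perfect pairing
between $R/R^p[R,F]$ and $H^2(G)$. Any lift of a basis of $R/R^p[R,F]$ generates
$R$ as a closed normal subgroup \cite[3.9.3]{NSW}.
\end{itemize}

We write $g=\sum_w\varepsilon_w(g)\,w$ for the \emph{Magnus expansion} of
$g\in F\subset\Omega$. The \emph{Zassenhaus filtration} is
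$F_{(k)}=F\cap(1+I^k)$, and minimality gives $R\subseteq F_{(2)}$. The
\emph{initial form} of $g\ne1$ is the non-zero homogeneous component of $g-1$ of
lowest degree.

\begin{defi}\label{mild}
The group $G$ is \emph{mild} for the Zassenhaus filtration if some minimal
presentation has defining relators $r_1,\dots,r_m$ whose initial forms
$\rho_1,\dots,\rho_m$ are \emph{strongly free}. This means that the graded
algebra $B=A/(\rho_1,\dots,\rho_m)$ has the Poincar\'e series
\[
B(t)=\sum_{k\ge0}(\dim B_k)\,t^k=\frac1{1-dt+\sum_i t^{\deg\rho_i}}.
\]
\end{defi}

The cohomological dimension will be bounded in the usual way.

\begin{lemm}\label{resolution}
Let $J$ be as in {\rm(F1)}. If $J/JI$ is a free left $\Omega/J$-module of finite
rank, then $\cd G\le2$.
\end{lemm}

\begin{proof}
Since $JI=\bigoplus_iJX_i$, the module $I/JI$ is free over $\Omega/J$ on
$X_1,\dots,X_d$. Hence
\[
0\longrightarrow J/JI\longrightarrow I/JI\longrightarrow\Omega/J
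\longrightarrow\F_p\longrightarrow0
\]
is a resolution by free $\F_p[\![G]\!]$-modules of finite rank. Its Pontryagin dual
is a resolution of $\F_p$ of length $2$ by coinduced, hence acyclic, $G$-modules.
So $H^3(G)=0$, which for a pro-$p$-group means $\cd G\le2$.
\end{proof}

\section{A unipotent substitution}\label{substitution}

In this section the letters are divided into \emph{$U$-letters} and
\emph{$V$-letters}, and integers $1\le e\le n-1$ are fixed. A \emph{block} is a
word consisting of $e$ $U$-letters followed by $n-e$ $V$-letters.

\emph{Distinct occurrences of blocks in a word are disjoint.} Indeed, if two
occurrences meet, their common part is a prefix of one and a suffix of the other.
It begins with a $U$-letter and ends with a $V$-letter, so it contains a
$U$-letter directly followed by a $V$-letter. In a block this happens only at the
positions $e,e+1$. Hence the two occurrences coincide.

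Fix a set $S$ of blocks, and call a word \emph{reduced} if no element of $S$
occurs in it as a string of consecutive letters. Then
\begin{equation}\label{factor}
\text{every non-reduced word is uniquely $asb$ with $a$ reduced, $s\in S$, $b$ a word.}
\end{equation}
For existence, take the leftmost occurrence of an element of $S$. Conversely, the
occurrence of $s$ in such a factorization is the leftmost one, since an earlier
occurrence would be disjoint from it and so would lie in $a$.

From now on $a$ runs over the reduced words and $s$ over $S$. Let
$N\subseteq\Omega$ be the space of series involving only reduced words.

\begin{defi}\label{admissible}
A family $(f_s)_{s\in S}$ in $\Omega$ is \emph{admissible} if each $f_s-s$ is,
modulo $I^{n+1}$, a linear combination of words of length $n$ which are not in
$S$ and have at most $n-e$ $V$-letters.
\end{defi}

\begin{lemm}\label{expansion}
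Let $(f_s)$ be admissible. Then every element of $\Omega$ has a unique expansion
\begin{equation}\label{exp}
y+\sum_{a,s}a\,f_s\,g_{a,s}\qquad\text{with } y\in N,\ g_{a,s}\in\Omega.
\end{equation}
\end{lemm}

\begin{proof}
The sum converges because there are finitely many words of each length. With $s$
in place of $f_s$, the assertion is \eqref{factor}. So it suffices to prove
the bijectivity of the continuous linear map $\Phi\colon\Omega\to\Omega$ given on
words by
\[
\Phi(a)=a,\qquad\Phi(asb)=af_sb.
\]
Note that $\Phi(I^k)\subseteq I^k$ for all $k$.

Number the positions in a word $w$ by $1,2,\dots$ from the left. Let the
\emph{weight} $\wt(w)$ be the sum of the positions of its $V$-letters, and let
$\nu(w)$ be the number of occurrences of elements of $S$ in $w$. The map
$\Phi-\id$ kills reduced words. It sends $w=asb$ to a combination of longer words
and of words $w'=aub$, where $u\notin S$ has length $n$ and at most $n-e$
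$V$-letters. There are two cases.
\begin{itemize}
\item[(i)] If $u$ is not a block, then $\wt(w')<\wt(w)$. For the $V$-letters of
$s$ occupy the last $n-e$ of the $n$ positions concerned, and those of $u$ occupy
a different set of at most $n-e$ of them.
\item[(ii)] If $u$ is a block, then $\wt(w')=\wt(w)$ and $\nu(w')=\nu(w)-1$. For
$w$ and $w'$ have their blocks in the same places, and by disjointness only the
block $s$ has been changed.
\end{itemize}
Thus each application of $\Phi-\id$ either increases the length, or preserves it
and lowers the pair $(\wt,\nu)$ lexicographically. There are only finitely many
words of length $<k$, so $\Phi-\id$ is nilpotent on $\Omega/I^k$. Hence $\Phi$ is
bijective on every $\Omega/I^k$, and therefore on $\Omega$.
\end{proof}

\begin{prop}\label{ideal}
Let $(f_s)$ be admissible, and let $J$ be the closed two-sided ideal of $\Omega$
generated by the $f_s$. Then:
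\begin{itemize}
\item[\rm(i)] $\Omega=N\oplus J$.
\item[\rm(ii)] $J/JI$ is a free left $\Omega/J$-module on the classes of the
$f_s$.
\end{itemize}
\end{prop}

\begin{proof}
Let $J'\subseteq J$ be the set of all sums $\sum af_sg_{a,s}$. It is a right
ideal, and it is closed, being a continuous image of a product of copies of
$\Omega$. Lemma~\ref{expansion} gives $\Omega=N\oplus J'$. Therefore
\[
\Omega f_s=Nf_s+J'f_s\subseteq J'.
\]
So the closed right ideal $J'$ contains every $\Omega f_s\Omega$, whence $J'=J$.
This proves (i).

It follows that $JI=\sum_iJX_i$ consists of the sums $\sum af_sg_{a,s}$ with all
$g_{a,s}\in I$. By the uniqueness of \eqref{exp}, each class in $J/JI$ has exactly
one representative in which all $g_{a,s}$ are constants. In other words, it can be
written as $\sum_sy_sf_s$ with unique $y_s\in N$. By (i), this is (ii).
\end{proof}

\begin{rema}
The words $s$ need not be the leading monomials of the $f_s$ for any
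multiplicative order. Take $n=2$, $U$-letters $X_1,X_2$, $V$-letters $X_3,X_4$ and
$S=\{X_1X_3,X_2X_4\}$. The family $[X_1,X_3+X_4]$, $[X_2,X_3+X_4]$ is admissible,
but such an order would have to satisfy both $X_3>X_4$ and $X_4>X_3$. This freedom
in the choice of $S$ is the reason why no echelon form is needed below.
\end{rema}

\section{Higher Massey products and the proof of the criterion}

We use continuous inhomogeneous cochains with values in $\F_p$. For $1$-cochains,
\[
\partial c(g,h)=c(g)+c(h)-c(gh),\qquad(c\cup c')(g,h)=c(g)c'(h).
\]

\begin{defi}
Let $k\ge2$. A \emph{defining system} for $\xi_1,\dots,\xi_k\in H^1(G)$ is a
family of $1$-cochains $c_{ij}$ on $G$, for $1\le i\le j\le k$ and
$(i,j)\ne(1,k)$, with
\[
c_{ii}=\xi_i,\qquad\partial c_{ij}=\sum_{l=i}^{j-1}c_{il}\cup c_{l+1,j}
\quad(i<j).
\]
The \emph{Massey product} $\langle\xi_1,\dots,\xi_k\rangle\subseteq H^2(G)$
consists of the classes of the cocycles $\sum_{l=1}^{k-1}c_{1l}\cup c_{l+1,k}$
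obtained from all defining systems.
\end{defi}

If all products of order less than $k$ are zero, then the $k$-fold product is
single-valued and multilinear, cf.\ \cite[Lemma~20]{Kr} and
\cite[Lemma~6.2.4]{Fe}. This is what gives a meaning to $\z(G)$ and to the
hypotheses of the theorem. For a word $w=X_{i_1}\cdots X_{i_k}$ with
$2\le k\le\z(G)$ we put
$\langle w\rangle=\langle\chi_{i_1},\dots,\chi_{i_k}\rangle\in H^2(G)$.

The next lemma is due to Vogel \cite[1.2.6]{Vo} and Morishita
\cite[Th.~2.2.2]{Mo}, cf.\ Dwyer \cite{Dw} for discrete groups. We include the
standard computation.

\begin{lemm}\label{magnus}
Let $n=\z(G)<\infty$. Then $R\subseteq F_{(n)}$, and
\[
\varepsilon_w(r)=(-1)^{n-1}\tr_r\langle w\rangle
\qquad\text{for all } r\in R \text{ and all words $w$ of length $n$.}
\]
\end{lemm}

\begin{proof}
For $w\ne1$ put $c_w=(-1)^{|w|-1}\varepsilon_w$, a $1$-cochain on $F$. Then
$c_{X_i}=\chi_i$, and the product rule
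$\varepsilon_w(gh)=\sum_{w=uv}\varepsilon_u(g)\varepsilon_v(h)$ reads
\begin{equation}\label{coboundary}
\partial c_w=\sum_{w=uv,\ u,v\ne1}c_u\cup c_v.
\end{equation}
Suppose that $R\subseteq F_{(k)}$ with $2\le k\le n$, and let $|w|=k$. The map
$F\to(\Omega/I^k)^\times$ factors through $G$, hence so do the $c_u$ with $|u|<k$.
By \eqref{coboundary}, those attached to the proper subwords of $w$ form a defining
system for $\langle w\rangle$, whose cocycle inflates to $\partial c_w$. Moreover
$c_w|_R\in H^1(R)^G$, because modulo $I^{k+1}$ the map $r\mapsto r-1$ on $R$ is
additive and invariant under conjugation by $F$. Now (F2) gives
$\tg(c_w|_R)=\langle w\rangle$, i.e.\ $c_w(r)=\tr_r\langle w\rangle$ for
$r\in R$.

If $k<n$, all these $\langle w\rangle$ vanish, and so $R\subseteq F_{(k+1)}$.
Starting from $k=2$ we therefore reach $k=n$, which is the assertion.
\end{proof}

\begin{theo}[G\"artner]\label{main}
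Let $G$ be a finitely presented pro-$p$-group whose Zassenhaus invariant $n$ is
finite. Suppose that a splitting $H^1(G)=U\oplus V$ and an integer
$1\le e\le n-1$ have the following properties:
\begin{itemize}
\item[\rm(a)] An $n$-fold Massey product vanishes whenever more than $n-e$ of
its entries lie in $V$.
\item[\rm(b)] The $n$-fold Massey products with the first $e$ entries in $U$ and
the last $n-e$ entries in $V$ span $H^2(G)$.
\end{itemize}
Then $G$ is mild for the Zassenhaus filtration, and $\cd G=2$.
\end{theo}

\begin{proof}
Choose the minimal presentation so that $\chi_1,\dots,\chi_d$ is the union of a
basis of $U$ and a basis of $V$, and divide the letters accordingly. By (b) there
is a set $S$ of blocks such that $(\langle s\rangle)_{s\in S}$ is a basis of
$H^2(G)$. Put $m=\#S$. By (F3) and Lemma~\ref{magnus} there are defining relators
$r_s\in F_{(n)}$, $s\in S$, with
\[
\varepsilon_{s'}(r_s)=\delta_{ss'}\qquad(s,s'\in S).
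\]
By (a) and the same lemma, no word of length $n$ with more than $n-e$ $V$-letters
occurs in $r_s$. Hence the family $(r_s-1)$ is admissible. So is the family
$(\rho_s)$ of initial forms, which have degree $n$.

Apply Proposition~\ref{ideal}(ii) to $(r_s-1)$. Lemma~\ref{resolution} then gives
$\cd G\le2$. Equality holds because the $n$-fold Massey product is non-zero, so
that $H^2(G)\ne0$.

Now apply Proposition~\ref{ideal}(i) to $(\rho_s)$. Here $J$ is the product of the
homogeneous components of the ideal $(\rho_s:s\in S)$ of $A$. Hence the reduced
words of length $k$ form a basis of $B_k$, where $B=A/(\rho_s:s\in S)$. Counting
all words by means of \eqref{factor}, we obtain
\[
\frac1{1-dt}=B(t)+B(t)\cdot mt^n\cdot\frac1{1-dt}.
\]
Thus $B(t)=1/(1-dt+mt^n)$, and $G$ is mild.
\end{proof}

\section{Two further applications of the argument}

The following statement contains \cite[Th.~B]{Ef}. There the product is assumed to
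vanish whenever more than $k_j$ entries lie in $U_j$ for some $j\ge1$. That
assumption implies (a) below, by multilinearity and the pigeonhole principle.

\begin{theo}
Let $G$ be a finitely presented pro-$p$-group with
$H^1(G)=U_0\oplus\dots\oplus U_l$ and $\z(G)=n=k_0+\dots+k_l$, where $l$ and all
$k_j$ are positive integers. Suppose that:
\begin{itemize}
\item[\rm(a)] An $n$-fold Massey product vanishes whenever, for some $j\ge1$, more
than $k_j+\dots+k_l$ of its entries lie in $U_j\oplus\dots\oplus U_l$.
\item[\rm(b)] The Massey products of the tuples in
$U_0^{k_0}\times\dots\times U_l^{k_l}$ span $H^2(G)$.
\end{itemize}
Then $G$ is mild for the Zassenhaus filtration, and $\cd G=2$.
\end{theo}

\begin{proof}
Choose a basis adapted to the splitting, and give $X_i$ the \emph{level} $j$ if
$\chi_i\in U_j$. A block now consists of $k_0$ letters of level $0$, followed by
$k_1$ letters of level $1$, and so on. If two occurrences of blocks meet, their
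common part is a prefix of a block and ends in level $l$. So it contains the
unique step from level $0$ to level $1$ of each, and the occurrences coincide.

In Definition~\ref{admissible}, allow the words $u\notin S$ of length $n$ having at
most $k_j+\dots+k_l$ letters of level $\ge j$ for every $j\ge1$. Put
$\wt=\wt_1+\dots+\wt_l$, where $\wt_j$ is the sum of the positions of the letters
of level $\ge j$. In a block these letters occupy the last $k_j+\dots+k_l$
positions. Hence $\wt_j(aub)\le\wt_j(asb)$, with equality for all $j$ only if $u$
is a block. This is case (i) in the proof of Lemma~\ref{expansion}. The rest of the
proofs of \ref{expansion}, \ref{ideal} and \ref{main} is unchanged.
\end{proof}

The proof of Proposition~\ref{ideal} uses only that the $f_s$ lie in $I$ and that
the expansions \eqref{exp} exist and are unique. It therefore also gives a short
proof of the general fact behind step (3) of the introduction.

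\begin{prop}[\cite{La,Fo,Ga}]
If $G$ is mild for the Zassenhaus filtration, then $\cd G\le2$.
\end{prop}

\begin{proof}
Let $r_i$, $\rho_i$ and $B$ be as in Definition~\ref{mild}. Let $a$ run over a set
of words whose classes form a basis of $B$, and let $b$ run over all words. The
span $A'$ of the $a\rho_ib$ is a right ideal of $A$. We show by induction on the
degree that it equals $(\rho_1,\dots,\rho_m)$. Given a product $w\rho_ib$ with $w$
a word, write $w$ as a combination of words $a$ plus an element of
$(\rho_1,\dots,\rho_m)$ of degree $|w|$. That element lies in $A'$ by induction,
so $w\rho_ib\in A'$.

Hence the $a$ and the $a\rho_ib$ together span $A$. By strong freeness, the series
counting them by degree is
\[
B(t)\Bigl(1+\frac{\sum_it^{\deg\rho_i}}{1-dt}\Bigr)=\frac1{1-dt},
\]
so they form a basis of $A$. They are the lowest terms of the series $a$ and
$a(r_i-1)b$. For each $k$, those of these series which are not in $I^k$ therefore
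form a basis of $\Omega/I^k$. In the limit we obtain unique expansions \eqref{exp}
with $f_i=r_i-1$, where $N$ is the space of series in the words $a$. The proof of
Proposition~\ref{ideal} and Lemma~\ref{resolution} now give $\cd G\le2$.
\end{proof}

\end{document}
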